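\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\du}{\dot{\mathbf u}}
\newcommand{\dx}{\,\mathrm d\mathbf x}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\begin{document}
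\title{A short construction of global weak solutions with vacuum for the planar compressible Navier--Stokes--Poisson equations under Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Wang and Zhong (arXiv:2611.01792) on small-energy weak solutions of the isentropic Navier--Stokes--Poisson system in the unit disk, with no-slip boundary conditions, large bulk viscosity, and a nonnegative density in $L^{q_0}$, $q_0>4\gamma$. The Green function representation of the effective viscous flux is replaced by the classical Stokes estimate. Exponential decay of the energy supplies the space-time bounds for the pressure. Global smooth approximations are obtained by delaying the effective velocity in time, so no continuation theorem for the original system is needed. The proof applies to every smooth bounded planar domain and every $\gamma>1$.
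\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary and outward unit normal $\mathbf n$. We consider the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{nsp}
\begin{cases}
\rho_t+\divv(\rho\bu)=0,\\
(\rho\bu)_t+\divv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+(\mu+\lambda)\nabla\divv\bu+\rho\nabla\phi,\\
\Delta\phi=\rho-\bar\rho
\end{cases}
\end{equation}
for the density $\rho\ge0$, the velocity $\bu$, and a potential $\phi$ of mean zero. The pressure is $P=P(\rho)=a\rho^\gamma$, where $a>0$ and $\gamma>1$, and the viscosities $\mu,\lambda$ are positive constants. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,\rho\bu)|_{t=0}=(\rho_0,\rho_0\bu_0),\qquad \bu=\mathbf 0,\quad\partial_{\mathbf n}\phi=0\quad\text{on }\partial\Omega,
\end{equation}
and $\bar\rho>0$ is the mean value of $\rho_0$. Deleting $\phi$ and the third equation gives the compressible Navier--Stokes (NS) system.

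\subsection{Background and motivation}

Put $\nu=2\mu+\lambda$ and let $\bar P$ be the mean of $P$. In terms of the effective viscous flux
\begin{equation}\label{flux}
F:=\nu\divv\bu-(P-\bar P),
\end{equation}
the continuity equation formally gives
\[
\frac{\nu}{q-1}\ddt\int_\Omega\rho^q\dx+\int_\Omega\rho^q(P-\bar P)\dx=-\int_\Omega\rho^qF\dx .
\]
Thus the pressure damps the $L^q$ norm of the density unless $F$ cancels it. At a no-slip wall $F$ contains a part that is no more regular than $P$. One therefore wants this part to be a small multiple of $P$ in $L^{1+q/\gamma}$ when $\lambda/\mu$ is large. In the half-plane and the disk this has been deduced from explicit formulas for $F$. Our starting point is that only the inequality is needed, and that it follows from the Stokes estimate in any smooth bounded domain.

\subsection{Related work}

Finite-energy weak solutions of the NS system were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For small energy, Hoff obtained more regular solutions from time-weighted estimates of the material derivative, in the whole space \cite{Hoff95} and in a half-space with slip conditions \cite{Hoff05}. Bresch and Burtea \cite{BB} developed a version of this theory, for anisotropic viscosities, in which the density is controlled in a Lebesgue space of finite exponent.

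For the no-slip problem, Perepelitsa \cite{P14} treated the half-space without vacuum, assuming that $\lambda/\mu$ is large and that the density satisfies a H\"older condition at the boundary. Huang, Xin and Yan \cite{HXY} allowed vacuum in the disk, with $\rho_0\in L^{12\gamma/(\gamma-1)}$, by representing $F$ through the Green function. Wang and Zhong studied the half-plane in \cite{WZ1}. In \cite{WZ}, the work closest to ours, they reached all $q_0>4\gamma$ in the disk and included the Poisson force. They isolate the part of $F$ generated by the pressure and express it through the Bergman kernel. We reprove their theorem without using any result of \cite{HXY,WZ1,WZ}.

\subsection{Notation and main results}

Function spaces and spatial integrals are taken over $\Omega$. We write $\|\cdot\|_r$ for the $L^r$ norm and $\bar f$ for the mean of $f$, and set
\[
\sigma(t)=\min\{1,t\},\qquad \cL=\mu\Delta+(\mu+\lambda)\nabla\divv,\qquad Q=P(\rho)-P(\bar\rho).
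\]
The energy is
\[
E(t)=\int\Big(\frac12\rho|\bu|^2+G+\frac12|\nabla\phi|^2\Big)\dx,\qquad
G=G(\rho\,|\,\bar\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\ds,
\]
and $E_0$ is its value for $(\rho_0,\bu_0)$ and the potential generated by $\rho_0$. We use the same notion of solution as \cite{WZ}.

\begin{definition}\label{def}
A weak solution of \eqref{nsp}--\eqref{ibc} is a triple $(\rho,\bu,\phi)$ with
\[
(\rho,\rho\bu,\nabla\phi)\in C([0,\infty);H^{-1}),\quad \bu\in L^2(0,\infty;H_0^1),\quad \phi\in L^2_{\rm loc}([0,\infty);H^1),\quad\bar\phi=0,
\]
which takes the initial values in \eqref{ibc} and satisfies
\begin{align}
\int\rho\varphi\dx\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int(\rho\varphi_t+\rho\bu\cdot\nabla\varphi)\dx\dt,\label{w1}\\
\int\rho\bu\cdot\boldsymbol\psi\dx\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\big[\rho\bu\cdot\boldsymbol\psi_t+(\rho\bu\otimes\bu-\mu\nabla\bu):\nabla\boldsymbol\psi\notag\\
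&\hspace{2.4cm}+(P-(\mu+\lambda)\divv\bu)\divv\boldsymbol\psi+\rho\nabla\phi\cdot\boldsymbol\psi\big]\dx\dt,\label{w2}\\
0&=\int_{t_1}^{t_2}\!\!\int\big(\nabla\phi\cdot\nabla\varphi+(\rho-\bar\rho)\varphi\big)\dx\dt\label{w3}
\end{align}
whenever $0\le t_1<t_2<\infty$, $\varphi,\boldsymbol\psi\in C^1(\overline\Omega\times[t_1,t_2])$, and $\boldsymbol\psi$ vanishes on $\partial\Omega$.
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>1$, $q_0>4\gamma$, $\widehat\rho>0$, and
\[
0<\vartheta<\kappa:=\frac{q_0-4\gamma}{q_0-\gamma}.
\]
There is $\lambda_*=\lambda_*(\Omega,\gamma,q_0,\mu)>0$ such that, for each $\lambda\ge\lambda_*$, there are $\varepsilon,C>0$, depending only on $\Omega,\widehat\rho,\bar\rho,a,\gamma,\mu,\lambda,q_0,\vartheta$, with the following property. If $M\ge1$ and
\begin{equation}\label{data}
\rho_0\ge0,\quad\|\rho_0\|_{q_0}\le\widehat\rho,\quad\bu_0\in H_0^1,\quad\|\nabla\bu_0\|_2\le M,\quad E_0\le\varepsilon M^{-6/\vartheta},
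\end{equation}
then \eqref{nsp}--\eqref{ibc} has a weak solution with
\[
0\le\rho\in L^\infty(0,\infty;L^{q_0})\cap C([0,\infty);L^r)\qquad(1\le r<q_0).
\]
With $\du=\bu_t+\bu\cdot\nabla\bu$, it satisfies
\begin{align}
&\operatorname*{ess\,sup}_{t>0}\int\big(\rho|\bu|^2+G+|\nabla\phi|^2+\sigma|\nabla\bu|^2+\sigma^2\rho|\du|^2\big)\dx\notag\\
&\qquad+\int_0^\infty\!\!\int\big(|\nabla\bu|^2+\sigma\rho|\du|^2+\sigma^2|\nabla\du|^2\big)\dx\dt\le CE_0^\vartheta.\label{concl}
\end{align}
\end{theorem}

\begin{theorem}\label{ns}
Theorem \ref{main} also holds for the NS system, with $\phi$ deleted from the energy, from Definition \ref{def}, and from \eqref{concl}.
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{WZ} concern the unit disk, $1<\gamma<2$, and
\[
\vartheta=\min\Big\{\frac{q_0-2\gamma}{8(q_0-\gamma)}+\frac14,\ \frac{\gamma\kappa}{4}\Big\},
\]
with $\sigma^3$ in place of $\sigma^2$ in \eqref{concl}. Since this $\vartheta$ is less than $\kappa$ and $\sigma^3\le\sigma^2$, they follow from Theorems \ref{main} and \ref{ns}, with the same dependence of $\lambda_*$ and $\varepsilon$ on the parameters and the same power of $M$.
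\end{remark}

\begin{remark}
In \cite[Section 4]{WZ}, local strong solutions are continued under bounds that control the density only in $L^{q_0}$. That step is stated there without proof, and continuation criteria of the type in \cite{SWZ} require an $L^\infty$ bound. We neither use nor prove such a continuation result.
\end{remark}

\subsection{Strategy of the proof}

We keep three ingredients of the earlier proofs: Hoff's two energy identities \cite{Hoff95}; the Lam\'e splitting of the velocity, with the interpolation \eqref{Z4}, as in \cite{SWZ,HXY,WZ}; and the use of a large $\lambda/\mu$ to make pressure damping dominate \cite{P14,HXY,WZ}. The simplification comes from three changes.

\begin{itemize}
\item[(i)] \emph{The flux.} The Lam\'e system with source $\nabla P$ is a homogeneous Stokes system with nonzero divergence. This gives the required bound for $F$ at once (Lemma \ref{lflux}), with no representation formula and no Bergman projection. The same viewpoint is classical in nearly incompressible elasticity; see, e.g., \cite{BS}.

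\item[(ii)] \emph{The estimates.} A Lyapunov functional of the kind used in \cite{FZZ,PS} shows that $E$ decays exponentially. Interpolation then bounds $Q$ in $L^2\cap L^4$ of space-time, so no higher-order pressure identity is needed. Hoff's identities are derived once and integrated with two choices of weight. This removes the separate short-time argument of \cite{WZ}, which uses Hardy's inequality and weighted bounds for harmonic functions. An integrating factor replaces Zlotnik's lemma.

\item[(iii)] \emph{The approximation.} We write $\bu$ as a gradient determined by $P$ plus an effective velocity $\bw$ with $\nu\divv\bw=F$, as in \cite{Haspot}. In the transporting field we delay $\bw$, and only $\bw$, by a time $\tau$. The equations then decouple, while mass conservation and pressure damping remain exact. Retarded transport goes back to \cite{CKN}, and transport by a regularized velocity is used for compressible flow in \cite{CMZ}. The limit $\tau\to0$ is taken by Lions' monotonicity argument \cite{Lions}, which is short here because $F$ converges strongly.
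\end{itemize}

Section \ref{s2} lists the linear facts that we quote, proves the flux estimate, and constructs the approximations. Section \ref{s3} contains the uniform estimates, and Section \ref{s4} passes to the limit.

\section{Preliminaries}\label{s2}

\subsection{Auxiliary results and inequalities}

Comparing both sides near $\rho=\bar\rho$ and as $\rho\to\infty$, one finds for $\rho\ge0$
\begin{equation}\label{elem}
G\simeq(1+\rho)^{\gamma-2}(\rho-\bar\rho)^2,\qquad Q\,(\rho-\bar\rho)\simeq(1+\rho)^{\gamma-1}(\rho-\bar\rho)^2,
\end{equation}
where $\simeq$ denotes two-sided bounds with constants depending on $a,\gamma,\bar\rho$.

A vector field is called \emph{tangent} if its normal component vanishes on $\partial\Omega$. Let $\cN g=\nabla\psi$, where $\Delta\psi=g-\bar g$ and $\partial_{\mathbf n}\psi=0$. Thus $\cN g$ is tangent, $\cN1=0$, and $\nabla\phi=\cN\rho$.

\begin{lemma}\label{lell}
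Let $1<r<\infty$.
\begin{itemize}
\item[\rm(i)] $\cN$ is bounded from $W^{k,r}$ to $W^{k+1,r}$ for $k\ge0$, and from $(H^1)'$ to $L^2$. Moreover,
\begin{equation}\label{bkm}
\|\nabla\cN g\|_\infty\le C(1+\|g\|_\infty)\log(e+\|g\|_{H^2}).
\end{equation}
\item[\rm(ii)] $\cL$ is an isomorphism from $W_0^{1,r}$ onto $W^{-1,r}$, and from $W^{2,r}\cap W_0^{1,r}$ onto $L^r$.
\item[\rm(iii)] There is $K_r=K_r(\Omega)$ such that $\|\pi\|_r\le K_r\|\divv\mathbf U\|_r$ whenever $\mathbf U\in W_0^{1,r}$, $\pi\in L^r$, $\bar\pi=0$, and $\Delta\mathbf U=\nabla\pi$.
\item[\rm(iv)] There is a linear operator $\mathcal B$, independent of $r$ and bounded from $\{f\in L^r:\bar f=0\}$ to $W_0^{1,r}$, such that $\divv\mathcal Bf=f$. For smooth tangent $\mathbf g$ it satisfies $\|\mathcal B\divv\mathbf g\|_r\le C\|\mathbf g\|_r$.
\end{itemize}
\end{lemma}

The mapping properties in (i) and (ii) are standard elliptic theory; see \cite{ADN,NS,SWZ}. Part (iii) is Cattabriga's estimate for the Stokes system; see \cite{AG} or \cite[Chapter I, \S2]{Temam}. Part (iv) describes the Bogovski\u\i\ operator \cite[Lemma 3.17]{NS}. Inequality \eqref{bkm} is of Beale--Kato--Majda type \cite{BKM}; compare \cite[Lemma 2.4]{FLL}. It follows from $\cN1=0$, the embedding $H^2\subset C^{1/2}$, and the bound $C|\bx-\by|^{-2}$ for second derivatives of the Neumann kernel \cite{Sol70}, which together give
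\[
|\nabla\cN g(\bx)|\le C\int\frac{|g(\by)-g(\bx)|}{|\bx-\by|^2}\,\mathrm d\by
\le C\int\frac{\min\{\|g\|_\infty,\,|\bx-\by|^{1/2}\|g\|_{H^2}\}}{|\bx-\by|^2}\,\mathrm d\by .
\]
We use \eqref{bkm} only to show that the approximate solutions are smooth.

We also need the renormalization theorem of DiPerna and Lions \cite{DL}; see \cite[Section 6.2]{NS}.

\begin{lemma}\label{ldl}
Let $2<q<\infty$, and let $0\le\rho\in C([0,T];L^q_{\rm weak})$ and $\bu\in L^2(0,T;H_0^1)$ satisfy \eqref{w1}. Then $\rho\in C([0,T];L^r)$ for $1\le r<q$, and
\[
\int\rho\log\rho\dx\Big|_0^T=-\int_0^T\!\!\int\rho\divv\bu\dx\dt .
\]
\end{lemma}

\subsection{A Stokes estimate for the effective viscous flux}

From now on we fix
\[
q=q_0,\qquad p=1+q/\gamma,\qquad\lambda\ge\lambda_*:=9\mu(1+K_p).
\]
The lower bound on $\lambda$ is used only in the next lemma.

\begin{lemma}\label{lflux}
Let $P\in L^p$, and let $\bu_s\in W_0^{1,p}$ solve $\cL\bu_s=\nabla P$. Then $F_s:=\nu\divv\bu_s-(P-\bar P)$ satisfies
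\[
\|F_s\|_p\le\tfrac14\|P\|_p .
\]
\end{lemma}

\begin{proof}
The function $\pi=P-\bar P-(\mu+\lambda)\divv\bu_s$ has mean zero, $\Delta(\mu\bu_s)=\nabla\pi$, and $F_s=\mu\divv\bu_s-\pi$. By Lemma \ref{lell}(iii),
\[
\|F_s\|_p\le\mu(1+K_p)\|\divv\bu_s\|_p\le\tfrac19\|\nu\divv\bu_s\|_p\le\tfrac19\big(\|F_s\|_p+2\|P\|_p\big).\qedhere
\]
\end{proof}

\subsection{The delayed system}

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. For $0<\tau<\frac12$ put
\[
f^\flat(t)=\chi(t/\tau)f(t-\tau),
\]
understood as zero for $t\le2\tau$. We have $e^\tau\le2$, and $\sigma(s)\le2\sigma(s-\tau)$ for $s\ge2\tau$. Hence, for any spatial norm, any $r\ge1$, and $k=0,1,2$,
\begin{equation}\label{delay}
\int_0^t\sigma^k\|f^\flat\|^r\ds\le4\int_0^t\sigma^k\|f\|^r\ds,\qquad
\int_0^te^s\|f^\flat\|^r\ds\le2\int_0^te^s\|f\|^r\ds .
\end{equation}
Our approximate system is
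\begin{equation}\label{app}
\begin{cases}
\rho_t+\divv(\rho\bv)=0,\qquad\nabla\phi=\cN\rho,\quad\bar\phi=0,\\
\rho(\bu_t+\bv\cdot\nabla\bu)+\nabla P=\cL\bu+\rho\nabla\phi,\qquad\bu|_{\partial\Omega}=\mathbf 0,\\
\bv=\nu^{-1}\cN P+\bw^\flat,\qquad\bw:=\bu-\nu^{-1}\cN P.
\end{cases}
\end{equation}
The field $\bv$ is tangent. With $F$ as in \eqref{flux},
\begin{equation}\label{struct}
\nu\divv\bw=F,\qquad\nu\divv\bv=P-\bar P+F^\flat,\qquad\bu-\bv=\bw-\bw^\flat .
\end{equation}

\begin{lemma}\label{lapp}
Let $\rho(0)\in C^\infty(\overline\Omega)$ be strictly positive and let $\bu(0)\in C_c^\infty(\Omega)$. Then \eqref{app} has a global solution such that $\rho>0$, the functions $\rho,\bv,\phi$ are smooth on $\overline\Omega\times[0,\infty)$, and
\[
\bu\in C^\infty(\overline\Omega\times(0,\infty))\cap C([0,\infty);H_0^1)\cap L^\infty_{\rm loc}([0,\infty);H^2).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The density equation.}
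Let $\mathbf h$ be a given smooth tangent field on $\overline\Omega\times[0,T]$. We solve $\rho_t+\divv(\rho\bv)=0$ with $\bv=\nu^{-1}\cN P+\mathbf h$ in the same way as the planar Euler equation. For $\theta=\log\rho$ the problem is
\[
\theta_t+\bv\cdot\nabla\theta=-\divv\bv,\qquad\bv=V(\theta):=a\nu^{-1}\cN e^{\gamma\theta}+\mathbf h.
\]
For a given smooth tangent $\bv$, the first equation is solved along characteristics. Moser's product and composition inequalities give, for $m\ge3$,
\begin{equation}\label{tame}
\begin{gathered}
\ddt\|\theta\|_{H^m}\le C\|\nabla\bv\|_\infty\|\theta\|_{H^m}+C(1+\|\theta\|_\infty)\|\bv\|_{H^{m+1}},\\
\|V(\theta)\|_{H^{m+1}}\le C(\|\theta\|_\infty)(1+\|\theta\|_{H^m}).
\end{gathered}
\end{equation}
Also, on bounded subsets of $H^3$, the map $V$ is Lipschitz from $L^2$ to $H^1$. Iterate, computing $\theta^{n+1}$ from $\bv=V(\theta^n)$. On a time interval determined by $\mathbf h$ and $\|\theta(0)\|_{H^3}$, the iterates are bounded in $H^3$ and Cauchy in $L^2$. They are bounded in every $H^m$ on the same interval, because \eqref{tame} is linear in the highest norm. This gives a smooth local solution, which is unique by the same $L^2$ estimate and persists while $\|\theta\|_{H^3}$ is bounded.

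At a maximum point of $\theta(\cdot,t)$ in $\overline\Omega$ we have $P\ge\bar P$, and $\bv\cdot\nabla\theta=0$ because $\bv$ is tangent. Hence $\theta_t\le\|\divv\mathbf h\|_\infty$ there. Likewise $\theta_t\ge-\|\divv\mathbf h\|_\infty$ at a minimum point. So $\|\theta\|_\infty$ stays bounded. By \eqref{bkm} and \eqref{tame}, $y=e+\|\theta\|_{H^3}$ then satisfies $y'\le Cy\log y$, and the solution exists on all of $[0,T]$.

\textbf{Step 2. Stepping in time.}
On $[0,2\tau]$ we have $\bw^\flat=\mathbf 0$. If a solution is known on $[0,k\tau]$, then $\mathbf h=\bw^\flat$ is a known smooth tangent field on $\overline\Omega\times[0,(k+1)\tau]$, since it involves $\bw$ only at times in $[\tau,k\tau]$. In either case Step 1 gives $\rho$, $\bv$ and $\phi$. The equation for $\bu$ is then a linear, uniformly parabolic Dirichlet problem with smooth coefficients and source. It has a unique solution of the stated regularity \cite{Sol65}. By uniqueness each new solution extends the previous one, and induction on $k$ completes the proof.
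\end{proof}

\section{\textit{A priori} estimates}\label{s3}

Assume \eqref{data}. If $E_0=0$, the constant state $(\bar\rho,\mathbf 0,0)$ is the required solution, so let $E_0>0$. Choose data $(\rho_0^\tau,\bu_0^\tau)$ as in Lemma \ref{lapp}, with $\rho_0^\tau$ of mean $\bar\rho$, which converge to $(\rho_0,\bu_0)$ in $L^q\times H_0^1$ as $\tau\to0$. In this section $(\rho,\bu,\bv,\phi)$ is the corresponding solution of \eqref{app}, and $\tau$ is so small that
\begin{equation}\label{init}
\|\rho(0)\|_q\le2\widehat\rho,\qquad\|\nabla\bu(0)\|_2\le2M,\qquad E(0)\le2E_0 .
\end{equation}
Let $D=\partial_t+\bv\cdot\nabla$ and $\du=D\bu$. Since $\bv$ is tangent, $\du$ vanishes on $\partial\Omega$, and
\[
\ddt\int f\dx=\int(Df+f\divv\bv)\dx,\qquad\ddt\int\rho f\dx=\int\rho Df\dx .
\]

\subsection{Bootstrap framework}

Put $\ell=\nu/(q-1)$. Choose $\Lambda>0$ such that
\begin{equation}\label{young}
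\big(P(\bar\rho)+1+\ell\big)s^{p-1}\le\tfrac14s^p+\Lambda/|\Omega|\qquad(s\ge0),
\end{equation}
and define $R>2\widehat\rho$ by $a^{p-1}R^q=a^{p-1}(2\widehat\rho)^q+\Lambda/\ell+1$. Set
\[
\eta=E_0^\vartheta,\qquad
\mathcal D(T)=\sup_{[0,T]}\|Q\|_2^2+\int_0^T\big(\|\nabla\bu\|_2^2+\|Q\|_2^2+\|Q\|_4^4\big)\dt .
\]
The constants $C,c>0$ depend only on the parameters listed in Theorem \ref{main}; in particular, they do not depend on $M,\tau,T$. By \eqref{data},
\[
\eta\le\eta M^6\le\varepsilon^\vartheta .
\]
We take $\varepsilon\le1$ and decrease it finitely many times, depending only on the same parameters.

\begin{proposition}\label{boot}
If $\varepsilon$ is small, then for every $T_0>0$ there is $\tau_0>0$ such that, for $\tau\le\tau_0$ and $T\le T_0$, the bounds
\begin{equation}\label{H}
\sup_{[0,T]}\|\rho\|_q\le2R,\qquad\mathcal D(T)\le2\eta
\end{equation}
imply $\sup_{[0,T]}\|\rho\|_q\le R$ and $\mathcal D(T)\le\eta$.
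\end{proposition}

We assume \eqref{H} for the rest of this section. Since $q>4\gamma$, and $|\rho-\bar\rho|\le C|Q|$ by \eqref{elem}, we have
\begin{equation}\label{basic}
\|\rho\|_4+\|P\|_4+\|\nabla\phi\|_{W^{1,4}}\le C,\qquad
\|\sqrt\rho\,\nabla\phi\|_2+\|\rho\nabla\phi\|_3\le C\|\nabla\phi\|_{H^1}\le C\|Q\|_2 .
\end{equation}

\subsection{Energy estimates and bootstrap improvement}

We abbreviate
\[
Z=|\nabla\bu|+|Q|,\qquad\alpha=\|Z\|_2,\qquad\beta=\|\sqrt\rho\,\du\|_2,\qquad\zeta=\|\nabla\du\|_2,\qquad m=\alpha^2+\|Q\|_4^4,
\]
so that $\int_0^Tm\dt\le C\eta$. Split $\bu=\bu_r+\bu_s$, where both parts vanish on $\partial\Omega$ and
\[
\cL\bu_r=\rho\du-\rho\nabla\phi,\qquad\cL\bu_s=\nabla P .
\]
Lemma \ref{lell}(ii) and \eqref{basic} give
\[
\|\nabla\bu_s\|_4\le C\|Q\|_4,\qquad\|\nabla\bu_r\|_2\le C\alpha,\qquad
\|\nabla\bu_r\|_6\le C\|\rho\du-\rho\nabla\phi\|_{3/2}\le C(\beta+\|Q\|_2).
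\]
Since $\|f\|_4^4\le\|f\|_2\|f\|_6^3$ and $\|f\|_3^3\le\|f\|_2\|f\|_4^2$, it follows that
\begin{equation}\label{Z4}
\|Z\|_4\le C(1+\beta),\qquad\|Z\|_4^4\le C(\alpha\beta^3+m),\qquad\|Z\|_3^3\le C(\alpha^{3/2}\beta^{3/2}+m).
\end{equation}
For $j=0,1$ define Hoff's functionals
\[
A_j(t)=\sup_{[0,t]}\sigma^j\alpha^2+\int_0^t\sigma^j\beta^2\ds,\qquad
B_j(t)=\sup_{(0,t]}\sigma^{j+1}\beta^2+\int_0^t\sigma^{j+1}\zeta^2\ds .
\]

\begin{lemma}\label{lhoff}
We have $A_0(T)+B_0(T)\le CM^2$ and $A_1(T)+B_1(T)\le C\eta$.
\end{lemma}

\begin{proof}
Put $W=Z+|\bv|+|\nabla\bv|$. Since $\cN P=\cN Q$, we have $\|\bv\|_{W^{1,r}}\le C(\|Z\|_r+\|Z^\flat\|_r)$. So \eqref{delay} gives
\begin{equation}\label{WZ}
\int_0^t\sigma^k\|W\|_r^r\ds\le C\int_0^t\sigma^k\|Z\|_r^r\ds\qquad(k=0,1,2,\ \ r=2,3,4).
\end{equation}
Let $(\nabla\bu)_{ik}=\partial_ku^i$, and let $\mathbb AX=\mu X+(\mu+\lambda)(\operatorname{tr}X)\mathbb I$ for a matrix $X$. The momentum equation reads
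\begin{equation}\label{mom}
\rho\du=\divv\mathbb S+\rho\nabla\phi,\qquad\mathbb S=\mathbb A\nabla\bu-Q\,\mathbb I,
\end{equation}
and we have
\begin{equation}\label{kin}
D\nabla\bu=\nabla\du-\nabla\bu\nabla\bv=\nabla\du+O(W^2),\qquad DQ=-\gamma P\divv\bv=O(W+W^2).
\end{equation}

\textbf{Step 1. Estimate of $A_j$.}
Let $\Phi=\frac12\mathbb A\nabla\bu:\nabla\bu-Q\divv\bu$, so that $cZ^2-CQ^2\le\Phi$ and $|\Phi|\le CZ^2$. By \eqref{kin},
\[
D\Phi+\Phi\divv\bv=\mathbb S:\nabla\du+O(W^2+W^3).
\]
By \eqref{mom} and \eqref{basic}, $\int\mathbb S:\nabla\du\dx\le-\beta^2+C\beta\|Q\|_2$. Hence
\[
\ddt\int\Phi\dx+\frac12\beta^2\le C\int(W^2+W^3)\dx .
\]
Multiply by $\sigma^j$ and integrate, using \eqref{WZ} and \eqref{Z4}. Young's inequality gives $C\alpha^{3/2}\beta^{3/2}\le\frac14\beta^2+C\alpha^6$, and $\int_0^t\sigma^j\alpha^6\ds\le C\eta A_0(t)A_j(t)$. Therefore
\[
A_j(t)\le C_1\big[(1-j)M^2+\eta+\eta A_0(t)A_j(t)\big]\qquad(0\le t\le T),
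\]
where $C_1$ is chosen so large that also $A_0(0)\le C_1M^2$. Take $\varepsilon$ so small that $9C_1^2\eta M^2<1$. The inequality for $j=0$ shows that the continuous function $A_0$ never equals $3C_1M^2$. Thus $A_0\le3C_1M^2$, and the inequality for $j=1$ gives $A_1\le2C_1\eta$.

\textbf{Step 2. Estimate of $B_j$.}
Apply $D+\divv\bv$ to \eqref{mom}, and use the identities
\[
(D+\divv\bv)(\rho f)=\rho Df,\qquad
(D+\divv\bv)\divv\mathbb S=\divv\big[D\mathbb S+\mathbb S\divv\bv-\mathbb S(\nabla\bv)^\top\big].
\]
In view of \eqref{kin}, the result is
\[
\rho D\du=\divv\big[\mathbb A\nabla\du+O(W+W^2)\big]+\rho D\nabla\phi .
\]
Since $D\nabla\phi=-\cN\divv(\rho\bv)+\bv\cdot\nabla\nabla\phi$, \eqref{basic} gives $\|D\nabla\phi\|_2\le C\|\bv\|_4\le C\|W\|_2$. Also $\|\rho\du\|_2\le\|\rho\|_4\|\du\|_4\le C\zeta$. Testing with $\du$ thus yields
\[
\ddt\beta^2+\mu\zeta^2\le C\int(W^2+W^4)\dx .
\]
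Multiply by $\sigma^{j+1}$ and integrate. For fixed $\tau$, the quantities $\beta$ and $\|W\|_4$ are bounded near $t=0$, so $B_j$ is finite and there is no initial term. By \eqref{WZ} and \eqref{Z4},
\[
B_j(T)\le C\Big(A_j(T)+\eta+B_j(T)\int_0^T\alpha\beta\dt\Big)\le C\big(A_j(T)+\eta\big)+C(\eta M^2)^{1/2}B_j(T).
\]
The last term is absorbed when $\varepsilon$ is small.
\end{proof}

The flux estimate now improves the bound for the density.

\begin{lemma}\label{lrho}
We have $\sup_{[0,T]}\|\rho\|_q\le R$.
\end{lemma}

\begin{proof}
Let $Y=\int P^{p-1}\dx=a^{p-1}\|\rho\|_q^q$. Then $Y'=-(q-1)\int P^{p-1}\divv\bv\dx$, so \eqref{struct} gives
\[
\ell(Y'+Y)+\|P\|_p^p=(\bar P+\ell)Y-\int P^{p-1}\big(F_s^\flat+\nu\divv\bu_r^\flat\big)\dx .
\]
For small $\varepsilon$ we have $\bar P\le P(\bar\rho)+1$, so $(\bar P+\ell)Y\le\frac14\|P\|_p^p+\Lambda$ by \eqref{young}. By Lemma \ref{lflux}, the term with $F_s^\flat$ is at most $\frac14\|P\|_p^{p-1}\|P^\flat\|_p\le\frac14\|P\|_p^p+\frac14\|P^\flat\|_p^p$. Hence
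\[
\ell(Y'+Y)+\tfrac12\|P\|_p^p\le\tfrac14\|P^\flat\|_p^p+\Lambda+C\|\nabla\bu_r^\flat\|_\infty .
\]
Multiply by $e^t$ and integrate. By \eqref{delay} the left side absorbs the delayed pressure, and
\begin{equation}\label{Y}
Y(t)\le Y(0)+\Lambda/\ell+C\int_0^te^{s-t}\|\nabla\bu_r\|_\infty\ds .
\end{equation}
H\"older's inequality gives $\|\rho\du\|_{32/15}\le\|\rho\|_4^{3/4}\beta^{1/2}\|\du\|_{16}^{1/2}$. As $2<32/15<3$, Lemma \ref{lell}(ii) and \eqref{basic} imply
\[
\|\nabla\bu_r\|_\infty\le C\beta^{1/2}\zeta^{1/2}+C\eta^{1/2}
=C(\beta^2)^{1/8}(\sigma\beta^2)^{1/8}(\sigma\zeta^2)^{1/4}\sigma^{-3/8}+C\eta^{1/2}.
\]
Since $\int_0^te^{2(s-t)}\sigma^{-3/4}\ds\le C$, H\"older's inequality and Lemma \ref{lhoff} bound the last term of \eqref{Y} by
\[
CA_0^{1/8}A_1^{1/8}B_0^{1/4}+C\eta^{1/2}\le C(\eta M^6)^{1/8}.
\]
This is at most $1$ for small $\varepsilon$. The claim follows from \eqref{init} and the definition of $R$.
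\end{proof}

Next we show that the delay has little effect. Let $\mathcal Y$ be the Banach space of vector fields with finite norm $\|\mathbf f\|_{\mathcal Y}=\|\mathbf f\|_4+\|\divv\mathbf f\|_2$, and put $\xi(t)=\|\bu-\bv\|_{\mathcal Y}$.

\begin{lemma}\label{lcons}
On $[0,T]$,
\begin{equation}\label{H1}
\|\bu\|_{H^1}+\|\bv\|_{H^1}+\|\bw\|_{H^1}+\|\cN P_t\|_2\le CM .
\end{equation}
For each $\delta>0$, the map $\bw:[\delta,T]\to\mathcal Y$ takes values in a compact set and has a modulus of continuity, both independent of $\tau$ and $T$. Moreover, for $T\le T_0$,
\begin{equation}\label{omega}
\int_0^T(\xi+\xi^2)\dt\le\omega(\tau),
\end{equation}
where $\omega$ may depend on $M$ and $T_0$, and $\omega(\tau)\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
The first three bounds in \eqref{H1} follow from $A_0\le CM^2$. The fourth follows from $P_t=-\divv(P\bv)-(\gamma-1)P\divv\bv$, which gives $\|P_t\|_{(H^1)'}\le C\|P\|_4\|\bv\|_{H^1}$.

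Let $\mathcal X=\{\mathbf f\in W^{1,4}:\Delta\divv\mathbf f\in W^{-1,3/2}\}$, with its natural norm. On a bounded subset of $\mathcal X$, the divergences are bounded in $L^4$ and, by interior regularity, in $W^{1,3/2}_{\rm loc}$. They are therefore precompact in $L^2$, and $\mathcal X$ embeds compactly in $\mathcal Y$. Now
\[
\nu\Delta\divv\bw=\Delta F=\divv(\rho\du-\rho\nabla\phi),\qquad
\bw_t=\du-\bv\cdot\nabla\bu-\nu^{-1}\cN P_t .
\]
So \eqref{Z4} and \eqref{H1} give $\|\bw\|_{\mathcal X}\le C(1+\beta)$ and $\|\bw_t\|_2\le C\zeta+CM(1+\beta)$. By Lemma \ref{lhoff}, on $[\delta,T]$ the field $\bw$ is bounded in $\mathcal X$ and $\frac12$-H\"older continuous in $L^2$, uniformly in $\tau$ and $T$. Ehrling's inequality $\|\mathbf f\|_{\mathcal Y}\le s\|\mathbf f\|_{\mathcal X}+C_s\|\mathbf f\|_2$, valid for every $s>0$, gives the modulus of continuity in $\mathcal Y$.

Finally, $\xi=\|\bw-\bw^\flat\|_{\mathcal Y}$ is bounded by $CM$, and tends to zero uniformly on $[2\delta,T]$ as $\tau\to0$. As $\delta$ is arbitrary, \eqref{omega} follows.
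\end{proof}

It remains to prove that the energy decays.

\begin{lemma}\label{len}
For $0\le t\le T\le T_0$,
\[
E(t)\le CE_0e^{-ct}+C\omega(\tau),\qquad\int_0^T\|\nabla\bu\|_2^2\dt\le CE_0+C\omega(\tau).
\]
\end{lemma}

\begin{proof}
Since $\rho G'-G=Q$, the continuity and Poisson equations give
\[
\ddt\int\Big(G+\frac12|\nabla\phi|^2\Big)\dx=-\int(Q\divv\bv+\rho\nabla\phi\cdot\bv)\dx .
\]
Adding \eqref{mom} tested with $\bu$, we obtain
\begin{equation}\label{E1}
E'+\mu\|\nabla\bu\|_2^2\le\int\big[Q\divv(\bu-\bv)+\rho\nabla\phi\cdot(\bu-\bv)\big]\dx\le C\xi .
\end{equation}
Set
\[
\bb=\mathcal B(\rho-\bar\rho),\qquad I=\int\rho\bu\cdot\bb\dx,\qquad\Pi=\int Q\,(\rho-\bar\rho)\dx .
\]
By \eqref{elem} and \eqref{basic},
\begin{equation}\label{coer}
\|\rho-\bar\rho\|_2^2\le C\Pi,\qquad E\le C\big(\|\nabla\bu\|_2^2+\Pi\big).
\end{equation}
Also $|\rho-\bar\rho|\le C(1+\rho)^{1/2}G^{1/2}$, whence $\|\bb\|_{8/3}\le C\|\rho-\bar\rho\|_{8/5}\le CE^{1/2}$. Thus
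\begin{equation}\label{IE}
|I|\le\|\sqrt\rho\,\bu\|_2\|\sqrt\rho\|_8\|\bb\|_{8/3}\le CE .
\end{equation}
Testing \eqref{mom} with $\bb$ and using $\int\nabla\phi\cdot\bb\dx=\|\nabla\phi\|_2^2$, we find
\[
I'=\Pi+\bar\rho\|\nabla\phi\|_2^2-\int\mathbb A\nabla\bu:\nabla\bb\dx+\int(\rho-\bar\rho)\nabla\phi\cdot\bb\dx+\int\rho\bu\cdot D\bb\dx .
\]
In absolute value, the first integral is at most $C\|\nabla\bu\|_2\Pi^{1/2}$, and the second is at most $C\|\rho-\bar\rho\|_2^3\le C\eta^{1/2}\Pi$. Since $D\bb=-\mathcal B\divv(\rho\bv)+\bv\cdot\nabla\bb$, Lemma \ref{lell}(iv) gives $\|D\bb\|_2\le C\|\bv\|_4\le C(\|\nabla\bu\|_2+\xi)$. So the third is at most $C\|\nabla\bu\|_2(\|\nabla\bu\|_2+\xi)$. For small $\varepsilon$, therefore,
\begin{equation}\label{E2}
I'\ge\tfrac12\Pi-C\|\nabla\bu\|_2^2-C\xi^2 .
\end{equation}
By \eqref{E1}--\eqref{E2}, for a small constant $c_0>0$ the functional $L=E-c_0I$ satisfies $\frac12E\le L\le2E$ and
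\[
L'+cL+c\|\nabla\bu\|_2^2\le C(\xi+\xi^2).
\]
Integrating and using \eqref{init} and \eqref{omega} gives both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
The density bound is Lemma \ref{lrho}. By \eqref{elem}, $Q^2+Q^4\le CG$ where $\rho\le2\bar\rho$. Since $4\gamma=\kappa\gamma+(1-\kappa)q$, we have $Q^2+Q^4\le CG^\kappa\rho^{(1-\kappa)q}$ where $\rho>2\bar\rho$. Hence the bound $\|\rho\|_q\le2R$, which also gives $\int G\dx\le C$, implies
\begin{equation}\label{QE}
\|Q\|_2^2+\|Q\|_4^4\le CE^\kappa .
\end{equation}
Once $\omega(\tau)\le1$, Lemma \ref{len} yields
\[
\mathcal D(T)\le CE_0^\kappa+C(1+T_0)\omega(\tau)^\kappa\le C\varepsilon^{\kappa-\vartheta}\eta+C(1+T_0)\omega(\tau)^\kappa .
\]
Choose first $\varepsilon$, independently of $T_0$, and then $\tau_0$, so that each of the last two terms is at most $\eta/2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ns}}\label{s4}

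\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{init} and \eqref{QE}, $\|\rho(0)\|_q\le R$ and $\mathcal D(0)\le CE_0^\kappa\le\eta$ for small $\varepsilon$. Both quantities in \eqref{H} are continuous in $T$. By Proposition \ref{boot} we can therefore choose $\tau_n\to0$ so that the corresponding solutions $(\rho_n,\bu_n,\bv_n,\phi_n)$ satisfy \eqref{H}, and hence all estimates of Section \ref{s3}, on $[0,n]$.

\textbf{Step 1. Compactness.}
By \eqref{H1}, $\partial_t\rho_n$ is bounded in $H^{-1}$ and $\partial_t\cN P_n$ is bounded in $L^2$, while $\cN P_n$ is bounded in $W^{1,4}$. By Lemma \ref{lcons} and the Arzel\`a--Ascoli theorem, there is a subsequence such that, for all $0<\delta<T$,
\begin{gather*}
\rho_n\to\rho\ \text{ in }C([0,T];L^q_{\rm weak}),\qquad\nabla\phi_n\to\nabla\phi=\cN\rho\ \text{ in }C(\overline\Omega\times[0,T]),\\
\cN P_n\text{ converges in }C([0,T];L^4),\qquad\bw_n\text{ converges in }C([\delta,T];\mathcal Y).
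\end{gather*}
Here $\phi$ is normalized by $\bar\phi=0$. In particular, $\bu_n$ converges in $C([\delta,T];L^4)$ to some $\bu$. Using \eqref{struct}, \eqref{H1} and \eqref{omega}, we deduce that
\begin{equation}\label{conv}
\begin{gathered}
\bu_n,\ \bv_n\to\bu\quad\text{strongly in }L^2(0,T;L^4)\text{ and weakly in }L^2(0,T;H^1),\\
F_n^\flat\text{ converges strongly in }L^2(\Omega\times(0,T)).
\end{gathered}
\end{equation}
Thus $\bu\in L^2(0,\infty;H_0^1)$, $\rho\ge0$, $\|\rho(t)\|_q\le R$, $\rho(0)=\rho_0$, and \eqref{w1} and \eqref{w3} hold. Lemma \ref{ldl} gives $\rho\in C([0,\infty);L^r)$ for $r<q$.

\textbf{Step 2. Strong convergence of the density.}
The smooth pair $(\rho_n,\bv_n)$ satisfies the identity in Lemma \ref{ldl}, and so does $(\rho,\bu)$. Subtract the two identities. Since $\rho_n(0)\to\rho_0$ in $L^q$ and $\divv\bv_n\rightharpoonup\divv\bu$,
\[
\int(\rho_n\log\rho_n-\rho\log\rho)(T)\dx=-\int_0^T\!\!\int(\rho_n-\rho)\divv\bv_n\dx\dt+o(1).
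\]
By convexity, the lower limit of the left side is nonnegative. On the right, write
\[
\nu\divv\bv_n=\big(P(\rho_n)-P(\rho)\big)+\big(P(\rho)+F_n^\flat\big)-\bar P_n .
\]
The second term converges strongly in $L^2$, so it contributes $o(1)$. The third contributes nothing, because $\rho_n$ and $\rho$ have the same mass. Consequently,
\[
a\int_0^T\!\!\int|\rho_n-\rho|^{\gamma+1}\dx\dt\le\int_0^T\!\!\int(\rho_n-\rho)\big(P(\rho_n)-P(\rho)\big)\dx\dt\to0 .
\]
In particular, $P(\rho_n)\to P(\rho)$ in $L^1(\Omega\times(0,T))$ and $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2(\Omega\times(0,T))$.

\textbf{Step 3. The momentum equation and the bounds.}
Set $\bu(0)=\bu_0$. For every $t\ge0$ we have $\rho_n\bu_n(t)\rightharpoonup\rho\bu(t)$ in $L^2$, with norms at most $CM$. By \eqref{conv} and Step 2 we may pass to the limit in the weak form of
\[
(\rho_n\bu_n)_t+\divv(\rho_n\bu_n\otimes\bv_n)+\nabla P_n=\cL\bu_n+\rho_n\nabla\phi_n ,
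\]
which gives \eqref{w2}. That identity shows that $\rho\bu$ is weakly continuous in $L^2$, hence continuous in $H^{-1}$. So $(\rho,\bu,\phi)$ is a weak solution in the sense of Definition \ref{def}.

By \eqref{conv}, $\du_n=\partial_t\bu_n+\bv_n\cdot\nabla\bu_n$ tends to $\du=\bu_t+\bu\cdot\nabla\bu$ in distributions. By Lemma \ref{lhoff}, this convergence is also weak in $L^2(\delta,T;H_0^1)$. Hence $\sqrt{\rho_n}\,\du_n\to\sqrt\rho\,\du$ in distributions. Estimate \eqref{concl} now follows by weak lower semicontinuity from Lemma \ref{len} and the bound $A_1+B_1\le CE_0^\vartheta$, whose constants do not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ns}]
Replace the relation $\nabla\phi=\cN\rho$ in \eqref{app} by $\phi=0$. Every term containing $\phi$ in Sections \ref{s2}--\ref{s4} then vanishes, and the rest of the argument is unchanged.
\end{proof}

\end{document}
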